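\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{Critical Field for the Breakdown of the Quantum Hall Effect
in a Screened Long-Range Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The field at which lakes of compressible liquid overflow and destroy the
quantum Hall effect is derived for arbitrarily many interacting lakes, in
mean-field theory at large Hall angle. The activation energy obeys an exact
minimax principle for any disorder potential, with or without a gate. With
the full Coulomb interaction the breakdown line is an astroid for a
sinusoidal potential. For Gaussian disorder the critical field grows as
$\sqrt{\ln(1/n)}$ at small carrier density $n$, independently of the sample
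size. With a nearby gate it vanishes at the plateau edge with exponent $7/4$.
A second exact line bounds the hysteresis.
\end{abstract}

\maketitle

The dissipationless flow that accompanies the quantum Hall effect
(QHE)~\cite{klit} survives only up to a critical current~\cite{ebert}. We
calculate here the Hall field at which it is lost when the disorder is smooth
and is screened by lakes of compressible liquid. Mechanisms proposed for the
breakdown~\cite{nacht} include runaway heating~\cite{komi}, tunnelling
between Landau levels~\cite{eaves}, field-assisted hopping~\cite{ps93} and
delocalization of single-electron states~\cite{trug}. They do not follow the
rearrangement of the screening charge. That rearrangement is the basis of the
theory of Tsemekhman, Tsemekhman, Wexler, Han and Thouless~\cite{tt}, in
which the lakes join into a metallic river. The same picture has since been
applied to the quantum anomalous Hall effect~\cite{lipp}. Its quantitative
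content, however, is a simulation of a small sample and a threshold
$\sqrt3\,E_{inc}$ for one pair of lakes, where $E_{inc}$ is the rms field of
the disorder. As far as we know, the critical field of the many-lake system
has not been derived. Its dependence on filling factor has been estimated by
scaling arguments~\cite{shash}, and the related problem of a liquid on a
tilted landscape has been treated by scaling, approximate theories and
simulation~\cite{nf}.

We have in mind a heterostructure whose donors lie behind a spacer of
thickness $d$, larger than the magnetic length $l_H$. Near an integer filling
factor their potential is screened only inside isolated lakes, which are
surrounded by incompressible liquid~\cite{efros}. For definiteness the
filling factor lies below the integer, so the lakes contain holes of mean
density $n$. Our main idea is that one need not follow the sequence in which
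the lakes join. A maximum principle of electrostatics lets us compare any two
charge distributions, and this makes breakdown a variational problem. At a
field $E$ the QHE is lost when $n$ reaches $n_b(E)$, the smallest density
that can remove all the barriers. We find $n_b$ in closed form for a
sinusoidal potential [Eq.~(\ref{astroid})]. For random potentials we find its
behavior at the center [Eq.~(\ref{center})] and at the edge
[Eq.~(\ref{edge})] of the plateau.

Divide the plane into cells centered on the sites $x$ of a triangular lattice
of spacing $a$, and repeat a rhombic block of $N\times N$ cells periodically.
Lengths are measured in units of $a$, and $\av{\cdots}$ is the average over
the block. The six nearest-neighbor vectors are denoted by $\delta$. One of
them, $\delta_1$, points along the Hall field. We call this direction
downstream and write $x_1=x\cdot\delta_1$. If cell $x$ holds $\rho_x\ge0$
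holes, with $\av\rho=n$, the energy of a hole is
\be
U_x=W_x+\phi_x,\qquad W_x=V_x-Ex_1,\qquad
\sum_y C_{xy}\phi_y=\rho_x-n,\qquad \av\phi=0 .
\label{model}
\ee
Here $V$ is the disorder potential, $E>0$ is the energy drop per lattice
spacing, and $C$ is the capacitance matrix of the cells. It is symmetric and
translation invariant, and it obeys Maxwell's sign rules: $C_{xy}\le0$ for
$x\ne y$, and $\kappa=\sum_yC_{xy}\ge0$. With a gate $\kappa>0$. Without one,
$\kappa=0$ and all off-diagonal elements are strictly negative.

Consider two different distributions $\rho$ and $\rho'$ with means $n\ge n'$,
and put $w=U-U'$. Then
$\rho_x-\rho'_x=(n-n')+\kappa w_x+\sum_{y\ne x}|C_{xy}|(w_x-w_y)$.
At a maximum of $w$ all three terms are non-negative. They vanish together
only if $n=n'$ and $w\equiv0$, which would mean $\rho=\rho'$. Hence
\be
\rho_x>\rho'_x\ge0\quad\text{at every maximum of }U-U' .
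\label{maxp}
\ee

To fix the steady state, recall that holes drift along equipotentials and
cross them only by scattering. We take the limit of large Hall angle first
and then let the temperature $T$ go to zero. The fast drift makes the
electrochemical potential $\mu$ constant along every connected
equipotential~\cite{drift}, and the current across an equipotential is
proportional to the transverse derivative of $\mu$. No net current leaves a
closed equipotential, so $\mu$ is constant throughout its interior, by the
argument of Prandtl and Batchelor~\cite{batch}. The field also creates open
equipotentials, which run along the sample. Label them by a coordinate $s$
that increases downstream. The same current $J$ crosses all of them. With an
activated conductivity proportional to $e^{(\mu-U)/T}$, it has the form
$J=-A(s)e^{-U/T}\,de^{\mu/T}/ds$, where $A$ is not exponential in $1/T$. Thus
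$e^{\mu(s)/T}=J\int_s^\infty e^{U(s')/T}ds'/A(s')$. Writing
$J\propto e^{-\Delta/T}$, we obtain $\mu=\tau-\Delta$ as $T\to0$. The spill
level $\tau$ of a point is the energy of the highest open equipotential that
passes through it or separates it from the downstream side.

On the lattice the spill level is defined as follows. Let $D_t$ be the
cluster of cells with $U<t$ that contains the far downstream region. Let
$K_t$ be the set of cells that can be reached from the far upstream region
without entering $D_t$. The spill level and the barrier are
\be
\tau_x=\sup\{t:\ x\in K_t\},\qquad b_x=\tau_x-U_x .
\label{tau}
\ee
At $T\to0$ we have $U\ge\mu$ everywhere, with equality wherever there are
holes. The steady state therefore satisfies
\be
\rho_x>0\ \text{ only where }\ b_x=\Delta,\qquad \Delta=\max_x b_x .
\label{steady}
\ee
The QHE persists while the activation energy $\Delta$ is positive. When
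$\Delta=0$ the lakes stand at their spill levels and holes cross the sample
without activation. This is the river of Ref.~\cite{tt}.
Equations~(\ref{model}), (\ref{tau}) and (\ref{steady}) define the model, and
we make no further approximation in solving it.

We begin with the simplest case, the potential $V=-E_m\cos x$ with
$x\equiv x_1$, and keep the full Coulomb interaction. The lakes are parallel
stripes. Here we work directly in the continuum, in units where the wave
number is one and $\phi_k=\rho_k/|k|$. Equation~(\ref{maxp}) still holds for
continuous densities, because the capacitance kernel, proportional to
$-1/r^3$, is negative. The spill level is $\tau(x)=\max_{y\ge x}U(y)$. So $U$
is flat in the lakes when $\Delta>0$, and is nonincreasing when $\Delta=0$. A
state $\rho$ with flat lakes cannot have a larger mean density than a state
$\rho'$ with nonincreasing $U'$. If it did, a maximum of $U-U'$ would lie in
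a lake, by (\ref{maxp}). It would remain a maximum all the way to the
downstream shore, where $\rho=0$, and this contradicts (\ref{maxp}). A state
with both properties therefore marks the threshold exactly.

To construct it we use an analytic function, as in the electrostatics of edge
channels~\cite{csg}. Let $z=e^{ix}$ and $\Psi=\rho-i\,dU/dx$. Since
$\rho-i\,d\phi/dx=n+2\sum_{k\ge1}\rho_kz^k$, the electrostatic equation says
exactly that $\Psi$ is analytic for $0<|z|<1$, with
$\Psi=E_m/2z+(n+iE)+O(z)$. For $0<\beta<\pi/2$ take
\be
\Psi=\frac{E_m}{2z}\,(1+ze^{i\beta})^{3/2}(1+ze^{-3i\beta})^{1/2}.
\ee
On the arc $3\beta-\pi<x<\pi-\beta$ its phase is
$-x+\frac34(x+\beta)+\frac14(x-3\beta)=0$. There $\rho>0$ and $U$ is flat. On
the rest of the circle the phase is $-3\pi/2$, so $\rho=0$ and $U$ decreases.
This is the required state. The constant term of $\Psi$ gives
$n+iE=\frac14E_m(3e^{i\beta}+e^{-3i\beta})=E_m(\cos^3\beta+i\sin^3\beta)$.
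In ordinary units the breakdown line is the astroid
\be
E_c=E_m\Big[1-(n/n_m)^{2/3}\Big]^{3/2},\qquad
n_m=2\epsilon\epsilon_0E_m/e ,
\label{astroid}
\ee
where $E_m$ is the largest bare field and $\epsilon$ is the dielectric
constant. The end point $E=0$ is the Gross--Witten transition of a
logarithmic gas, and a shore with exponent $3/2$ also occurs when such a gas
spills from a cubic well~\cite{gw}.

Equation~(\ref{astroid}) includes exactly the concentration of the field
between lakes, which Ref.~\cite{tt} described qualitatively. As an
illustration take the parameters used there, $l_H=10$~nm, $\nu=1.93$ and
$E_{inc}=0.1\,\hbar\omega_c/el_H\simeq1.14$~kV/cm, with $\epsilon=12.9$ and
$E_m=\sqrt2E_{inc}$. Then $n/n_m\simeq0.49$ and $E_c\simeq0.4$~kV/cm. This is
five times smaller than $\sqrt3E_{inc}$. It is compatible with the river seen
in that work at $0.5$~kV/cm, although stripes are only a rough model of a
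random sample.

We now return to the lattice and allow an arbitrary $V$. The barrier has
three elementary properties.
(i)~Raising $U$ shrinks $D_t$, so $U\le U'+c$ implies $\tau\le\tau'+c$ for
any constant $c$. In particular $b$ depends continuously on $\rho$.
(ii)~We always have $\max b\ge0$. To see this, let $y$ be the lowest of the
cells of $K_t$ that touch $D_t$. Every path into $K_t$ crosses one of these
cells, so $K_t$ does not change until the level exceeds $U_y$, and
$\tau_y\ge U_y$.
(iii)~If $b_x>0$ and a neighbor $y$ has $U_y<U_x$, then $b_y>b_x$. Indeed,
for $U_x<t<\tau_x$ the cell $y$ is not in $D_t$, since $x$ would then be in
$D_t$ too. Hence $y\in K_t$, and $\tau_y\ge\tau_x$.
Call a distribution \emph{static} if no occupied cell has a lower neighbor.
By (iii), every steady state with $\Delta>0$ is static.

A steady state exists for every $n>0$, as Nash's fixed-point
argument~\cite{nash} shows. Write $(\cdot)_+$ for the positive part and put
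$r_x=(b_x-\av{\rho b}/n)_+$. The map $\rho\mapsto n(\rho+r)/(n+\av r)$ takes
the simplex of distributions with mean $n$ continuously into itself. It
therefore has a fixed point, at which $\rho_x\av r=nr_x$. If $\av r$ were
positive, $b$ would exceed its $\rho$-weighted mean on every occupied cell,
which is impossible. So $r\equiv0$, and this is (\ref{steady}).

Next take any two distributions with $n\ge n'$. If they differ, a maximum $x$
of $U-U'$ is occupied in $\rho$, by (\ref{maxp}). Property (i) with
$c=U_x-U'_x$ gives $b_x\le b'_x$. Thus
$\min_{\rho_x>0}b_x\le\max_xb'_x$, which is also true if $\rho=\rho'$. In a
steady state this minimum and this maximum both equal $\Delta$. Using a
steady state on either side of the inequality, we conclude that
\be
\Delta(n,E)=\min_{\av\rho=n}\ \max_x\,b_x
           =\max_{\av\rho=n}\ \min_{\rho_x>0}\,b_x .
\label{minimax}
\ee
This is an analogue of the Collatz--Wielandt formula for a Perron eigenvalue.
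All steady states have the same activation energy, and any trial distribution
bounds it from both sides. The inequality also shows that $\Delta$ does not
increase with $n$. It vanishes at large $n$, where $\rho=n-CV$ screens the
disorder completely. There is thus a single threshold:
\be
\Delta=0\iff n\ge n_b(E),\qquad
n_b(E)=\min\{\av\rho:\ \rho\ge0,\ b\le0\ \text{everywhere}\}.
\label{nb}
\ee

Let us apply this to a random sample without a gate, near the center of the
plateau. From here on $\lesssim$ and $\asymp$ denote inequality and equality
up to positive constants that do not depend on $N$ or $E$. The Coulomb
interaction corresponds to $C(k)\asymp|k|$ in the Brillouin zone. We take $V$
to be Gaussian, with the symmetry of the lattice and spectral density
$S(k)\asymp1/k^2$ for $k\ne0$. Remote donors give $S\propto e^{-2kd}/k^2$.
The unit of energy is the rms value of $\xi_\delta(x)=V_{x+\delta}-V_x$,
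which is $eaE_{inc}/\sqrt2$ for $a\ll d$. We shall show that for every
sufficiently large $E$, with probability tending to one as $N\to\infty$,
\be
E^{-2}e^{-E^2/2}\ \lesssim\ n_b(E)\ \lesssim\ E^{2}e^{-E^2/2}.
\label{center}
\ee
Fluctuations are controlled by the Gaussian Poincar\'e inequality,
$\Var F\le\overline{|\nabla_\zeta F|^2}$. Here $\zeta$ denotes the
independent standard normal variables of which $V$ is a linear function, and
the bar is the disorder average. Since $k^2S(k)$ is bounded, the linear maps
$\zeta\mapsto\xi_\delta$ have Euclidean operator norms bounded uniformly in
$N$.

The upper bound holds for every static state, and so for every $n<n_b$. Put
$m=1/E$ and $\eta=1/E^2$. In a static state
$\rho_x(U_{x+\delta}-U_x)\ge0$. Add these inequalities, with weight $1+\eta$
for $\delta_1$ and $\eta$ for the other five directions, and average over
$x$. With $\rho_k=\av{\rho\,e^{-ik\cdot x}}$ the result is
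\be
0\le\av{\rho\,(Y-E)}-\sum_{k\ne0}\frac{\omega_k}{C(k)}|\rho_k|^2 ,
\ee
where $Y=\xi_{\delta_1}+\eta\sum_\delta\xi_\delta$ and
$\omega_k=1-\cos k_1+\eta\sum_\delta(1-\cos k\cdot\delta)\gtrsim\eta k^2$.
Let $g=(Y-E+m)_+$, so that $Y-E\le g-m$. Separating the term $k=0$ and
completing the square in each $\rho_k$ gives
\be
n\,(m-\av g)\le\frac Z4,\qquad Z=\sum_{k\ne0}\frac{C(k)}{\omega_k}|g_k|^2 .
\label{upper}
\ee
The charge distribution has now dropped out. The rms value of $Y$ is at most
$1+6\eta$, so $P=\Prob(g_x>0)\lesssim E^{-1}e^{-E^2/2}$ and
$\overline g\lesssim P$. For $k\neq0$ the mean of $g_k$ is zero, and the
Poincar\'e inequality gives $\overline{|g_k|^2}\lesssim P/N^2$. We also have
$C(k)/\omega_k\lesssim1/(\eta|k|)$, and $1/|k|$ is integrable in two
dimensions. Hence $\overline Z\lesssim P/\eta$. As functions of $\zeta$, the
quantities $\av g$ and $\sqrt Z$ have Lipschitz constants $O(1/N)$ and
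$O(1/\sqrt{\eta N})$, so their variances vanish as $N\to\infty$. With
probability tending to one, therefore, $\av g\le m/2$ and $Z\lesssim P/\eta$.
Then (\ref{upper}) gives $n\lesssim P/(m\eta)\lesssim E^2e^{-E^2/2}$.

For the lower bound we show that a small charge cannot destroy many traps,
however it is arranged. Let $\Gamma_x$ consist of the six neighbors of $x$
and the upstream ray $x-j\delta_1$, $j\ge2$. For a periodic function $v$
define
\be
(Mv)_x=\sup_{y\in\Gamma_x}\frac{|v_y-v_x|}{|y-x|},\qquad\text{and let}\qquad
q_x=\inf_{y\in\Gamma_x}\frac{W_y-W_x}{|y-x|}.
\ee
Call $x$ a trap if $q_x\ge m$. Along the ray the quotient in $Mv$ is an
average of nearest-neighbor differences. The Hardy--Littlewood maximal
inequality therefore gives $\av{(Mv)^2}\lesssim\sum_kk^2|v_k|^2$.

Suppose that $\rho$ has mean $n<m$ and that $b\le0$ everywhere. We spread out
its peaks with the obstacle decomposition that Ouyang, Spector and Stockdale
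used for Riesz transforms~\cite{oss}. Let $u$ minimize
$\frac12\av{uCu}+\av{(m-\rho)u}$ over $u\ge0$. The minimum exists because
$n<m$. Put $\rho^\circ=\rho-Cu$, which has mean $n$. The conditions for a
minimum say that $\rho^\circ\le m$, with equality where $u>0$. Where $u=0$,
the sign rules give $\rho^\circ\ge\rho\ge0$. It follows that $u>0$ on a
fraction at most $n/m$ of the cells, and that $\av{(\rho^\circ)^2}\le mn$.
The potential is $\phi=\phi^\circ+u+\text{const}$, where $\phi^\circ$ is the
potential of $\rho^\circ$. Since $C(k)\gtrsim|k|$, we have
$\av{(M\phi^\circ)^2}\lesssim mn$. So the cells with $M\phi^\circ\ge m$ also
form a fraction $\lesssim n/m$.

Every trap must belong to one of these two sets. If a trap $x$ had $u_x=0$
and $(M\phi^\circ)_x<m$, every cell of $\Gamma_x$ would have energy at least
$t=U_x+m-(M\phi^\circ)_x$. The set $\Gamma_x$ encloses $x$ and joins it to
the upstream side, so $x\in K_t$ and $b_x>0$, contrary to our assumption.
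Hence $n_b\gtrsim m\times(\text{fraction of traps})$, an inequality that is
trivial if $n_b\ge m$.

It remains to count the traps. Let $\Sigma$ be the covariance matrix of the
six $\xi_\delta(0)$. It is nondegenerate uniformly in large $N$, because
$S(k)\gtrsim1$. Its column $\psi_\delta=\overline{\xi_\delta\xi_{\delta_1}}$
equals $1-\frac12\Var(V_\delta-V_{\delta_1})$, and it satisfies
$\psi_\delta\ge\delta\cdot\delta_1$. At angles $0^\circ$ and $60^\circ$ this
is an equality, and at $180^\circ$ it is the Cauchy--Schwarz inequality. At
$120^\circ$ it follows from
$0\le\Var(V_0+V_{\delta+\delta_1}-V_\delta-V_{\delta_1})
=3-\Var(V_\delta-V_{\delta_1})$. Now write $\xi=E\psi+\chi$, with
$2m\le\chi_{\delta_1}\le3m$ and $1\le\chi_\delta\le2$ for the other five
directions. Then all six neighbors have $W_\delta-W_0\ge2m$. In this region
$\xi\Sigma^{-1}\xi=E^2+2E\chi_{\delta_1}+\chi\Sigma^{-1}\chi=E^2+O(1)$, so
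its probability is $\gtrsim me^{-E^2/2}$.

The ray does not change this estimate. Put
$\gamma_j=\Var(V_{-j\delta_1}-V_0)$. Nondegeneracy of $\Sigma$ keeps
$\gamma_2$ uniformly below $4$. By the triangle inequality
$\gamma_j\le\theta j^2$ for all $j\ge2$, with a fixed $\theta<1$. Boundedness
of $k^2S(k)$ also gives $\gamma_j\lesssim j$. The probability that
$W_{-j\delta_1}-W_0<2mj$ for some $j\ge2$ is at most
$\sum_{j\ge2}\exp[-(E-2m)^2j^2/2\gamma_j]$, which is exponentially smaller
than $e^{-E^2/2}$. Hence $\Prob(q_0\ge2m)\gtrsim me^{-E^2/2}$. The fraction of
traps is at least $\av{\min[1,(q/m-1)_+]}$, whose mean is at least this
probability. A change $v$ of the potential changes $q$ by at most $Mv$, so
the Poincar\'e inequality shows that its variance vanishes as $N\to\infty$.
This completes the derivation of (\ref{center}).

In ordinary units, the high-field part of the breakdown line is thus
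\be
E_c\simeq E_{inc}\sqrt{\ln(n_1/n)},\qquad n\to0 ,
\label{log}
\ee
where the constant density $n_1$ is beyond logarithmic accuracy. The critical
field is not a fixed multiple of $E_{inc}$. It also does not decrease as the
sample grows, although the interaction between all the lakes is included. In
this respect it differs from the weakest-link breakdown field of a random
dielectric, which falls logarithmically with size~\cite{dux}. A critical
current proportional to the width requires just such a size-independent
field.

At the edge of the plateau we can solve the model when a gate is much closer
to the electrons than the correlation length of the disorder, so that $C$ is
diagonal. A gate screens a static applied field, so here $E$ should be
regarded as induced, as in a ring threaded by a changing flux. We take the
cells to be of the size of the correlation length, with independent and
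uniformly distributed $V_x$. Units are chosen so that $C=1$ and
$0\le V_x\le1$. In equilibrium the lakes $\{V<\mu\}$ percolate at $\mu=1/2$,
that is, at $n_c=1/8$.

Up to a constant we now have $U=W+\rho$. Let $\tau^W$ be the spill level of
the bare potential $W$, and for $\Delta\ge0$ put $U=\max(W,\tau^W-\Delta)$.
Every cell of the bare cluster $D_t$ has $\tau^W<t$, and hence $U<t$. So $U$
and $W$ have the same clusters $D_t$ and the same spill level, and $U$
satisfies (\ref{steady}). Since the activation energy is unique,
\be
n=\av{(\tau^W-W-\Delta)_+},\qquad n_b(E)=\av{(\tau^W-W)_+}.
\label{gated}
\ee
We evaluate this level by level, as was done for water on an untilted
landscape in Ref.~\cite{knecht}. Call a cell $y$ low at level $p$ if $W_y<p$,
and high otherwise. It is low with probability $p+Ey_1$, cut off at $0$ and
$1$. This is gradient percolation~\cite{grad}, and only a strip of width
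$1/E$ is random. A positive fraction of the rows along the field consist of
high cells followed by low ones. These rows cut the strip into independent
pieces. In each piece a unique interface, the front, bounds $K_p$, with high
cells on its upstream side and low cells on its downstream side. As
$N\to\infty$ the average in (\ref{gated}) therefore tends to its expectation,
$n_b=\int_0^1\Prob(0\text{ is low},\ 0\in K_p)\,dp$. Levels $p>1$ do not
contribute, because the origin then belongs to $D_p$.

Let $\alpha+f/2$ and $\alpha-f/2$ be the probabilities that $0\in K_p$, given
that the origin is high and low, respectively. Then $f(p)$ is the probability
that the state of the origin decides on which side of the front it lies. This
happens exactly when its neighbors are joined to the downstream side by a low
path and to the upstream side by a high path. The substitution
$V_y\to1-V_{-y}$ exchanges low with high, $p$ with $1-p$, and the two sides
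of the front. Hence $\alpha(p)+\alpha(1-p)=1$ and $f(p)=f(1-p)$. Inserting
these in $n_b=\int_0^1p\,(\alpha-f/2)\,dp$, we get the exact relation
\be
n_c-n_b(E)=\frac12\int_0^{1/2}f(\tfrac12+s)\,ds
           -2\int_0^{1/2}s\,\alpha(\tfrac12+s)\,ds .
\label{identity}
\ee

To estimate the integrals we use three established facts about independent
site percolation on the triangular lattice~\cite{kesten,arms}.
(a)~At distance $s$ from the threshold $1/2$, the correlation length is
$L(s)\asymp s^{-4/3}$.
(b)~Suppose all site probabilities are within $s$ of $1/2$, and
$\ell\lesssim L(s)$. Then the probability of a low and a high path from the
neighbors of the origin to distance $\ell$ is $\asymp\ell^{-1/4}$. At the
cost of a constant factor the two paths can be required to end on prescribed
opposite sides of a box of size $\ell$, and to join crossings of rectangles
of comparable size placed there.
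(c)~Suppose all cells are low with probability at least $1/2+s$. Then the
probability that a high path runs a distance $\ell$ from a given box of size
$L(s)$ is $\lesssim e^{-c\ell/L(s)}$, with $c>0$. The same holds with low and
high exchanged.

The estimate of $f$ follows Nolin's treatment of the length of the
front~\cite{grad}. Put $s_0=E^{3/7}$ and $R=s_0/E$, so that
$R\asymp L(s_0)$. For $s\le s_0$, all probabilities within a distance of
order $R$ from the origin differ from $1/2$ by $O(s_0)$. Fact (b) then gives
$f\lesssim R^{-1/4}=s_0^{1/3}$. For the reverse inequality, let the low path
end in the region $y_1\ge2R$ and the high path in the region $y_1\le-2R$. In
each region the required type of cell has probability at least $1/2+s_0$.
Continue each path to infinity through a chain of overlapping rectangles of
sizes $2^jR$. By (c) the crossings fail with probabilities that decay
exponentially in $2^j$, so by the Harris inequality the continuation costs
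only a constant factor. Thus $f\asymp s_0^{1/3}$ for $s\le s_0$.

For $s>s_0$ put $\ell=s/2E$, so that $\ell/L(s)\asymp(s/s_0)^{7/3}$. All
cells with $y_1\ge-\ell$ are low with probability at least $1/2+s/2$. The
event that defines $f$ requires two paths out to a distance of order $L(s)$
and, independently, a high path from there to distance $\ell$. The event
$0\in K_p$ requires the front to cross the downstream ray from the origin.
Cover this ray by boxes of size $L(s)$. From the $j$th box, for some $j$, a
high path must then run a distance of order $\ell+jL(s)$ within the region
$y_1\ge-\ell$. Facts (b) and (c) give
\be
f\lesssim s^{1/3}e^{-c(s/s_0)^{7/3}},\qquad
\alpha\lesssim e^{-c(s/s_0)^{7/3}}\qquad(s>s_0).
\ee
The first term of (\ref{identity}) is therefore $\asymp s_0^{4/3}$, while the
second is $O(s_0^2)$ and is negligible as $E\to0$. We conclude that
\be
n_c-n_b(E)\asymp E^{4/7},\qquad E_c\asymp(n_c-n)^{7/4},
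\label{edge}
\ee
where $E_c$ is the smallest field at which $\Delta$ vanishes.

The usual estimate~\cite{shash} equates the voltage across a correlation
length to an activation energy linear in $n_c-n$. With the percolation
exponent it gives $n_c-n\sim s_0$, or $E_c\sim(n_c-n)^{7/3}$.
Equation~(\ref{identity}) shows why this fails at large Hall angle. The field
does shift the spill levels by amounts of order $s_0$, but it raises them as
often as it lowers them. The net effect comes from the cells next to the
front, which form a fraction $s_0^{1/3}$ of the critical region.

Hysteresis is possible because at $T=0$ the holes need not reach the steady
state (\ref{steady}). Any static distribution stays frozen, and the limit of
such states can also be found exactly. Replace $\tau_x$ by
$h_x=\inf\{t:x\in D_t\}$, which is at least $\max(\tau_x,U_x)$. Properties
(i)--(iii) hold for $h-U$ as well, and so does the derivation of
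(\ref{minimax}) and (\ref{nb}). Let $n_s(E)\ge n_b(E)$ be the least density at
which $h=U$ can be achieved everywhere. For $n<n_s$ the corresponding fixed
point is static, by (iii).

For $n>n_s$ no static state exists. Suppose $\rho$ were one, and compare it
with a distribution $\rho'$ of mean $n_s$ that has $h'=U'$. Let $x$ be a
maximum of $U-U'$. Since $h'_x=U'_x$ and $U'$ takes a discrete set of values,
some path leads from $x$ to the far downstream side with $U'\le U'_x$
throughout. By (\ref{maxp}) the cell $x$ is occupied, so the next cell $y$ of
the path has $U_y\ge U_x$. Then $y$ is also a maximum, and $U'_y=U'_x$. By
induction $U'$ is constant along the whole path, which is impossible for
$E>0$.

Frozen dissipationless states thus coexist with the metallic steady state for
$n_b<n<n_s$, and at no higher density. For stripes the two lines coincide. At
the plateau center $n_s$ obeys (\ref{center}) too, because the upper bound
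was proved for every static state. At the plateau edge the window stays open.
The argument for (\ref{gated}) gives $n_s=\av{h^W-W}$, so $n_s-n_b$ is the
integral over $p$ of the probability that the origin is low and belongs to
neither $D_p$ nor $K_p$. Keep only $p>1/2$, where $\int\alpha\,dp\to0$, and
only low cells with six high neighbors. This gives
$\liminf_{E\to0}(n_s-n_b)\ge\int_{1/2}^1p(1-p)^6dp>0$.

These results have definite limits. We have assumed that the Landau level is
not emptied inside the lakes. We have also neglected tunnelling, heating and
the discreteness of charge, which will cut off the growth in (\ref{log}). At
a finite Hall angle the very long equipotentials near the plateau edge
eventually cease to be equilibrated by the drift, and the regime of
Ref.~\cite{ps95} should take over. The exponent $7/4$ is derived only with a
nearby gate, and the edge exponent of a random sample without a gate remains
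open. Finally, we have not shown that $n_b(E)$ is monotonic at intermediate
fields, so (\ref{log}) refers to the high-field branch of the breakdown line.

In conclusion, the breakdown of the QHE by overflowing lakes is governed by
the minimax principle (\ref{minimax}). It replaces the two-lake estimate by
an exact criterion for the whole interacting system. The criterion gives the
complete breakdown line for stripes, a size-independent law at the plateau
center, the exponent $7/4$ at the edge of a gated plateau, and the boundary
of the hysteresis region.

\end{document}
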